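\documentclass[letterpaper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\begin{document}

\title{Tight Bounds for Right-Sizing Heterogeneous Data Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A data center saves energy by switching servers off when they are not needed, but it pays whenever it switches them on again. For identical servers, Albers and Quedenfeld showed that the best competitive ratio is 3 for deterministic and 2 for randomized online algorithms. For $d$ server types, all known bounds, randomized ones included, grow linearly in $d$.

We prove that the randomized competitive ratio is $\Theta(\sqrt d)$. Our algorithm is $86\sqrt d$-competitive for arbitrary numbers of servers, arbitrary switching costs and a class of time-dependent operating costs that contains the earlier homogeneous and heterogeneous models. The lower bound already holds for time-independent convex costs. As a special case, we obtain an $\mathcal O(\sqrt m)$-competitive algorithm for weighted online set cover with $m$ sets. This removes the logarithmic gap between Korman's upper bound and the recent lower bound of Doron-Arad and Naor.

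For the same class of costs we show that the deterministic ratio is exactly $2d+1$. If the costs are convex and fractional numbers of servers are allowed, the ratio is $\Theta(\log d)$. In particular, fractional schedules cannot be rounded online with a constant loss.
\end{abstract}

\section{Introduction}

An idle server consumes a substantial amount of power, and waking a sleeping server is costly too. The operator of a data center therefore has to decide, without knowing the future load, how many servers to keep active. Most data centers contain machines of several kinds, so the operator must also decide \emph{which} servers to keep active. This paper determines how the competitive ratio of this problem depends on the number of server types.

\medskip
{\bf Problem Formulation.}
Let $[k]\coloneqq\{1,\dots,k\}$, $[k]_0\coloneqq\{0,\dots,k\}$ and $(x)^+\coloneqq\max(0,x)$. There are $m_j$ servers of type $j\in[d]$, and powering up one of them costs $\beta_j>0$. A \emph{schedule} $X=(x_1,\dots,x_T)$ specifies the number $x_{t,j}\in[m_j]_0$ of active servers of type $j$ in time slot $t$. With $x_0=0$, its cost is
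\[
C(X)\coloneqq\sum_{t=1}^T\Big(g_t(x_t)+\sum_{j=1}^d\beta_j(x_{t,j}-x_{t-1,j})^+\Big).
\]
In the \emph{general model}, the operating cost has the form
\begin{equation}\label{eq:general}
g_t(x)=h_t(x)+\sum_{j=1}^d u_{t,j}(x_j).
\end{equation}
Here $u_{t,j}$ is a non-decreasing real function with $u_{t,j}(0)=0$, the cost of keeping servers active. The \emph{service cost} $h_t$ takes values in $[0,\infty]$, is non-increasing in each coordinate and is finite at $(m_1,\dots,m_d)$. No convexity is assumed. An online algorithm learns these functions at time $t$ and then chooses $x_t$. It is $c$-competitive if its expected cost on every fixed input is at most $c\cdot\OPT+\alpha$, where $\OPT$ is the optimal cost and $\alpha$ is a constant. Our algorithms have $\alpha=0$, and our lower bounds allow any $\alpha$.

Two earlier models are special cases of~\eqref{eq:general}. In the homogeneous model of~\cite{LWAT,AQ18}, $d=1$ and $g_t$ is any non-negative convex function. If $x^\circ$ minimizes $g_t$, we take $h_t(x)=g_t(\min\{x,x^\circ\})$ and $u_{t,1}(x)=g_t(\max\{x,x^\circ\})-g_t(x^\circ)$.

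In the heterogeneous model of~\cite{AQ21b}, which we call the \emph{restricted model}, a job volume $\lambda_t$ arrives at time $t$. A server of type $j$ has a finite capacity and costs $f_{t,j}(\xi)$ under load $\xi$, where $f_{t,j}$ is non-negative, non-decreasing, continuous and convex. The jobs are distributed optimally, so
\[
g_t(x)=\min\Big\{\sum_{j=1}^d x_jf_{t,j}(v_j/x_j)\ \Big|\ v\ge0,\ \sum_{j=1}^d v_j=\lambda_t\Big\}.
\]
A term is $0$ if $x_j=v_j=0$ and infinite if the capacity of the $x_j$ servers is exceeded. We take $u_{t,j}(x)=f_{t,j}(0)\,x$. The remaining cost is non-increasing, because $x\big(f_{t,j}(v/x)-f_{t,j}(0)\big)$ is non-increasing in $x$ by convexity.

So far we have described the \emph{discrete setting}. In the \emph{continuous setting}, $x_{t,j}$ ranges over $[0,m_j]$, and the functions $h_t$ and $u_{t,j}$ are assumed to be convex and lower semicontinuous.

\medskip
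{\bf Previous Work.}
The homogeneous problem goes back to Lin, Wierman, Andrew and Thereska~\cite{LWAT}, who gave a 3-competitive algorithm for the continuous setting. The optimal ratio in that setting is~2 \cite{Bansal,AS,AQ18}. Albers and Quedenfeld~\cite{AQ18} settled the discrete setting: the optimal ratio is 3 without and 2 with randomization.

The same authors then considered $d$ server types. For operating costs that depend neither on load nor on time, they gave a $2d$-competitive deterministic algorithm, a matching lower bound and a randomized algorithm with ratio about $1.58d$~\cite{AQ21a}. For the restricted model they obtained the ratio $2d+1+\epsilon$, and $2d+1$ if the functions $f_{t,j}$ do not depend on $t$~\cite{AQ21b}. To our knowledge, no better bound was known for randomized algorithms. They also asked whether fractional schedules can be rounded without a significant increase in cost.

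The continuous setting is an instance of convex function chasing, for which Sellke~\cite{Sellke} achieves the ratio $d+1$. For arbitrary convex functions, linear growth is unavoidable in every norm~\cite{Chr}. Logarithmic ratios are known for linear covering constraints, both without~\cite{BN,GN} and with switching costs~\cite{BCN}. Zhang, Zheng and Shroff~\cite{ZZS} apply the method of~\cite{BCN} to data centers and obtain a ratio that depends on the parameters of the instance.

If all $u_{t,j}$ vanish, our problem is an online covering problem with arbitrary monotone constraints. Koufogiannakis and Young~\cite{KY} solve such problems with a ratio equal to the number of variables per constraint. The best-known example is online set cover~\cite{AAABN}. In terms of the number $m$ of sets alone, Korman's work~\cite{Korman} gives a randomized upper bound of $\mathcal O(\sqrt m\log m)$ for unit weights. Recently, Doron-Arad and Naor~\cite{DN} proved a lower bound of $\Omega(\sqrt m)$.

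\medskip
{\bf Our Contribution.}
We extend the tight online bounds of~\cite{AQ18} to any number of server types. The results are listed below. The new upper bounds hold in the general model, while the earlier ones refer to the restricted model.

\begin{center}
\begin{tabular}{llll}
\toprule
Setting & Earlier upper bound & Upper bound & Lower bound\\
\midrule
discrete, deterministic & $2d+1+\epsilon$ & $2d+1$ & $2d+1$ (general model)\\
discrete, randomized & $2d+1+\epsilon$ & $86\sqrt d$ & $\sqrt d/16$ (restricted model)\\
continuous & $d+1$ & $12\log_2(2d+5)$ & $\frac12\ln(d+1)$ (restricted model)\\
\bottomrule
\end{tabular}
\end{center}

All three algorithms rest on a reduction given in Section~\ref{sec:budget}. Instead of choosing states, it suffices to allocate a budget to each server type. In Section~\ref{sec:det}, we give every type the full increase of the optimal cost and obtain the ratio $2d+1$. The idea of following the optimal solution of the input seen so far is taken from~\cite{AQ21b}.

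Section~\ref{sec:rand} contains the main result, the $86\sqrt d$-competitive randomized algorithm. It perturbs the costs of all schedules and follows the perturbed optimum. This principle, and the argument of shifting the noise by one step, are due to Kalai and Vempala~\cite{KV}. The new ingredient is the perturbation. It changes only the time at which a schedule pays its costs, and it is designed so that few server types matter at any moment.

In Section~\ref{sec:cont}, we treat the continuous setting by multiplicative updates in the style of Buchbinder and Naor~\cite{BN}.

Section~\ref{sec:lower} contains the lower bounds. The deterministic one adapts the averaging argument of Borodin, Linial and Saks~\cite{BLS}. For the other two, we show that time-independent convex functions can simulate online set cover. We then use the standard nested-sets instance and the construction of Doron-Arad and Naor~\cite{DN}. All lower bounds remain valid with a finite prediction window.

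\section{From budgets to schedules}\label{sec:budget}

From now on we only consider schedules of finite cost. The cost that a schedule $X$ incurs for type $j\in[d]$ in slot $t$ is
\[
c_{t,j}(X)\coloneqq u_{t,j}(x_{t,j})+\beta_j(x_{t,j}-x_{t-1,j})^+ .
\]
Thus $C(X)=\sum_t\big(h_t(x_t)+\sum_jc_{t,j}(X)\big)$. Suppose that \emph{budgets} $b_{t,j}\ge0$ are announced at each time~$t$. A schedule $X=(x_1,\dots,x_t)$ is \emph{affordable at time $t$} if
\[
\sum_{r=s+1}^t c_{r,j}(X)\le\sum_{r=s+1}^t b_{r,j}\qquad\text{for all $j\in[d]$ and $0\le s<t$.}
\]
The next lemma shows that one online schedule can stay above all affordable schedules, although these may be unrelated from one slot to the next.

\begin{lemma}\label{lem:budget}
In both the discrete and the continuous setting, a schedule $Y$ with the following properties can be computed online from the budgets.
\begin{enumerate}
\item[(i)] If $X$ is affordable at time $t$, then $y_t\ge x_t$ in every coordinate. Hence $h_t(y_t)\le h_t(x_t)$.
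\item[(ii)] For every $j\in[d]$, we have $\sum_{t=1}^Tc_{t,j}(Y)\le2\sum_{t=1}^Tb_{t,j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The types are handled separately, so we omit the index $j$. Consider the discrete setting. Let $\bar y_0\coloneqq0$, and let $\bar y_t$ be the largest real $z\in[0,m]$ with
\begin{equation}\label{eq:bar}
\beta z+u_t(\lceil z\rceil)\le\beta\bar y_{t-1}+b_t .
\end{equation}
It exists because $z=0$ satisfies~\eqref{eq:bar} and the left side is non-decreasing and left-continuous. Let $y_t$ be the projection of $y_{t-1}$ onto the interval $\big[\lfloor\bar y_t\rfloor,\lceil\bar y_t\rceil\big]$.

(i) It suffices to show $\bar y_t\ge x_t$. Assume that $\bar y_t<x_t$, and let $s<t$ be the last time with $\bar y_s\ge x_s$, possibly $s=0$. For $s<r\le t$, every $z\in(\bar y_r,x_r]$ violates~\eqref{eq:bar} at time $r$ and satisfies $\lceil z\rceil\le x_r$. Letting $z$ tend to $\bar y_r$ gives $\beta\bar y_r+u_r(x_r)\ge\beta\bar y_{r-1}+b_r$. By summation,
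\[
\sum_{r=s+1}^tb_r\le\beta(\bar y_t-\bar y_s)+\sum_{r=s+1}^tu_r(x_r)
<\beta(x_t-x_s)+\sum_{r=s+1}^tu_r(x_r)\le\sum_{r=s+1}^tc_r(X).
\]
This contradicts the affordability of $X$.

(ii) By~\eqref{eq:bar}, we have $u_t(y_t)\le b_t+\beta(\bar y_{t-1}-\bar y_t)$, so $\sum_tu_t(y_t)\le\sum_tb_t$. Inequality~\eqref{eq:bar} also gives $\beta(\bar y_t-\bar y_{t-1})^+\le b_t$. If $y_t>y_{t-1}$, then $y_t\le\bar y_t$, and if $y_t<y_{t-1}$, then $y_t\ge\bar y_t$. In all cases,
\[
(y_t-y_{t-1})^++(\bar y_t-y_t)^+\le(\bar y_t-y_{t-1})^+\le(\bar y_t-\bar y_{t-1})^++(\bar y_{t-1}-y_{t-1})^+ .
\]
Summing over $t$ shows that the switching cost of $Y$ is at most $\sum_tb_t$ as well.

In the continuous setting, the same proof applies with all rounding omitted and $y_t=\bar y_t$.
\end{proof}

\section{Deterministic online algorithm}\label{sec:det}

Let $\OPT_t$ be the optimal cost of the first $t$ slots, with $\OPT_0=0$. The algorithm applies Lemma~\ref{lem:budget} to the budgets $b_{t,j}\coloneqq\OPT_t-\OPT_{t-1}$.

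\begin{theorem}\label{thm:det}
This algorithm is $(2d+1)$-competitive in the general model.
\end{theorem}

\begin{proof}
Let $X$ be optimal for the first $t$ slots, and let $s<t$. The first $s$ slots of $X$ cost at least $\OPT_s$, so the remaining ones cost at most $\OPT_t-\OPT_s$. Hence $X$ is affordable at time $t$, and $h_t(y_t)\le h_t(x_t)\le\OPT_t-\OPT_{t-1}$. The total service cost is therefore at most $\OPT$. By Lemma~\ref{lem:budget}(ii), each type adds at most $2\cdot\OPT$.
\end{proof}

\section{A randomized online algorithm}\label{sec:rand}

The algorithm above hands the whole increase of the optimum to each of the $d$ types. We now replace the optimum by a perturbed optimum whose value is $\mathcal O(\sqrt d)\cdot\OPT$. In expectation, each type receives only an $\mathcal O(1/d)$ share of its increase. A type receives more while the perturbed optimum is sensitive to the random choice made for this type. The additional shares will add up to a constant on average.

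\subsection{Notation}

For $i=0,1,2,\dots$ let $\sigma_i\coloneqq3\cdot2^i/\sqrt d$. Note that
\begin{equation}\label{eq:sigma}
\sum_{i\ge0}\frac1{\sigma_i}=\frac{2\sqrt d}{3}.
\end{equation}

We equip every schedule $X$ with a virtual clock and with one queue for each pair $(j,i)$, where $j\in[d]$ and $i\ge0$. In slot $t$, the amount $c_{t,j}=c_{t,j}(X)$ is added to every queue of type $j$. Then the clock advances by $\tau_t$, and queue $(j,i)$ drains at the rate $\sigma_i^2$ per unit of clock time. Formally, the drained amounts $p_{t,j,i}$ and the queue lengths $q_{t,j,i}$ are given by $q_{0,j,i}\coloneqq0$ and
\[
p_{t,j,i}\coloneqq\min\{q_{t-1,j,i}+c_{t,j},\ \sigma_i^2\tau_t\},\qquad
q_{t,j,i}\coloneqq q_{t-1,j,i}+c_{t,j}-p_{t,j,i}.
\]
The clock advances by at least the service cost, and far enough that few queues remain non-empty:
\[
\tau_t\coloneqq\min\{\Delta\ge h_t(x_t)\mid N_t(\Delta)\le1\},\quad\text{where}\quad
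N_t(\Delta)\coloneqq\sum_{j,i}\sigma_i\cdot\ind{q_{t-1,j,i}+c_{t,j}>\sigma_i^2\Delta}.
\]
The minimum exists, since $N_t$ is non-increasing, right-continuous and zero for large $\Delta$. By construction,
\begin{equation}\label{eq:few}
\sum_{j,i}\sigma_i\cdot\ind{q_{t,j,i}>0}\le1 .
\end{equation}
All these quantities depend only on the first $t$ slots of $X$ and of the input. None of them is random.

For a vector of \emph{levels} $\ell=(\ell_1,\dots,\ell_d)\in\mathbb N_0^d$, the \emph{score} of $X$ at time $t$ is
\begin{equation}\label{eq:score}
S_t(X,\ell)\coloneqq\sum_{r=1}^t\bigg(\tau_r+\sum_{j=1}^d\Big(\sum_{i<\ell_j}\frac{p_{r,j,i}}{\sigma_i}+\sum_{i\ge\ell_j}\frac{c_{r,j}}{\sigma_i}\Big)\bigg).
\end{equation}
Thus each unit that passes through queue $(j,i)$ costs $1/\sigma_i$. It is paid on departure if $i<\ell_j$ and on arrival otherwise. If $e_j$ denotes the $j$-th unit vector, then
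\begin{equation}\label{eq:shift}
S_t(X,\ell+e_j)=S_t(X,\ell)-q_{t,j,\ell_j}/\sigma_{\ell_j}.
\end{equation}

Let $W_t(\ell)\coloneqq\min_XS_t(X,\ell)$, where $X$ ranges over the finitely many schedules of length $t$, and let $W_0(\ell)\coloneqq0$. We fix a minimizer $X^t(\ell)$ and call it the \emph{leader}. The value $W_t(\ell)$ is non-decreasing in $t$ and, by~\eqref{eq:shift}, non-increasing in $\ell$. Type $j$ is \emph{critical} at time $t$ if $W_t(\ell+e_j)<W_t(\ell)$.

\subsection{Algorithm}

At the beginning, the algorithm draws the levels independently with $\Pr[\ell_j=i]=\frac78\cdot8^{-i}$. At time $t$, it computes $W_t(\ell)$ and $W_t(\ell+e_j)$ for all $j$ and announces the budgets
\begin{equation}\label{eq:randbudget}
b_{t,j}\coloneqq\Big(\sigma_{\ell_j}^2+\sigma_{\ell_j}\cdot\ind{j\text{ is critical at time }t}\Big)\cdot\big(W_t(\ell)-W_{t-1}(\ell)\big).
\end{equation}
Its schedule $Y$ is the one given by Lemma~\ref{lem:budget}.

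\subsection{Analysis}

Let $M\coloneqq W_T(0)$. This number is not random, and $W_T(\ell)\le M$ holds for all $\ell$. We first compare it with the optimal cost.

\begin{lemma}\label{lem:M}
$M\le\frac43\sqrt d\cdot\OPT$.
\end{lemma}

\begin{proof}
Let $X$ be an optimal schedule. For $h_t(x_t)\le\Delta<\tau_t$ we have $N_t(\Delta)>1$. Hence
\[
\tau_t-h_t(x_t)\le\int_0^{\tau_t}N_t(\Delta)\,\mathrm d\Delta=\sum_{j,i}\sigma_i\cdot\frac{p_{t,j,i}}{\sigma_i^2}.
\]
No queue drains more than it receives, so $\sum_tp_{t,j,i}\le\sum_tc_{t,j}$. With~\eqref{eq:sigma} we obtain
\[
M\le S_T(X,0)=\sum_t\tau_t+\frac{2\sqrt d}3\sum_{t,j}c_{t,j}
\le\sum_th_t(x_t)+\frac{4\sqrt d}3\sum_{t,j}c_{t,j}\le\frac{4\sqrt d}3\,C(X).\qedhere
\]
\end{proof}

The next lemma holds for every outcome of the random choices.

\begin{lemma}\label{lem:afford}
The leader $X^t(\ell)$ is affordable at time $t$, and $h_t(y_t)\le W_t(\ell)-W_{t-1}(\ell)$.
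\end{lemma}

\begin{proof}
Write $X=X^t(\ell)$ and $W_r=W_r(\ell)$. Fix $j$, put $\sigma\coloneqq\sigma_{\ell_j}$, and let $c_r$, $p_r$ and $q_r$ refer to the queue $(j,\ell_j)$ of $X$. For $s\le t$ we have $S_t(X,\ell)-S_s(X,\ell)\le W_t-W_s$. All terms in~\eqref{eq:score} are non-negative, so
\begin{equation}\label{eq:leader}
\sum_{r=s+1}^t\tau_r\le W_t-W_s\qquad\text{and}\qquad\sum_{r=s+1}^tc_r\le\sigma(W_t-W_s).
\end{equation}
Let $t_0\le t$ be the last time at which $j$ is not critical, possibly $t_0=0$. By~\eqref{eq:randbudget},
\begin{equation}\label{eq:have}
\sum_{r=s+1}^tb_{r,j}\ge\sigma^2(W_t-W_s)+\sigma\big(W_t-W_{\max\{s,t_0\}}\big).
\end{equation}
For $s\ge t_0$, the affordability condition follows from~\eqref{eq:leader} and~\eqref{eq:have}.

Now let $s<t_0$. Since $j$ is not critical at time $t_0$, equation~\eqref{eq:shift} yields
\[
S_{t_0}(X,\ell)-q_{t_0}/\sigma=S_{t_0}(X,\ell+e_j)\ge W_{t_0}(\ell+e_j)=W_{t_0}.
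\]
We also have $W_t=S_t(X,\ell)\ge S_{t_0}(X,\ell)+\sum_{r=t_0+1}^tc_r/\sigma$. Together these give
\[
q_{t_0}+\sum_{r=t_0+1}^tc_r\le\sigma(W_t-W_{t_0}).
\]
For the earlier slots, we use $p_r\le\sigma^2\tau_r$ and~\eqref{eq:leader}:
\[
\sum_{r=s+1}^{t_0}c_r=q_{t_0}-q_s+\sum_{r=s+1}^{t_0}p_r\le q_{t_0}+\sigma^2(W_t-W_s).
\]
The last two inequalities show that $\sum_{r=s+1}^tc_r$ is at most the right side of~\eqref{eq:have}. Hence $X$ is affordable. Finally, Lemma~\ref{lem:budget}(i) and~\eqref{eq:leader} give $h_t(y_t)\le h_t(x_t)\le\tau_t\le W_t-W_{t-1}$.
\end{proof}

It remains to bound the budgets. Many types may be critical at the same time. However, each of them has a non-empty queue in the leader of a slightly different vector of levels, and~\eqref{eq:few} limits the number of such queues.

\begin{lemma}\label{lem:sum}
$\E\big[\sum_{t,j}b_{t,j}\big]\le\big(\frac{63}4+16\big)M$.
\end{lemma}

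\begin{proof}
By~\eqref{eq:randbudget}, we have $\sum_tb_{t,j}\le\sigma_{\ell_j}^2M+K_j(\ell)$, where
\[
K_j(\ell)\coloneqq\sigma_{\ell_j}\sum_{t=1}^T\ind{j\text{ is critical at time }t}\cdot\big(W_t(\ell)-W_{t-1}(\ell)\big).
\]
The first terms contribute $\frac{63}4M$, because $\E[\sigma_{\ell_j}^2]=\frac9d\cdot\frac78\sum_{i\ge0}(4/8)^i=\frac{63}{4d}$.

For the second terms, set $W_{T+1}(\ell)\coloneqq M$ for all $\ell$. Then $W_t(\ell)$ is still non-decreasing in $t$, and no type is critical at time $0$ or $T+1$. Define
\[
L_j(\ell)\coloneqq\sum_{t=1}^T\big(W_{t+1}(\ell)-W_{t-1}(\ell)\big)\sum_{i\ge0}\sigma_i\cdot\ind{q_{t,j,i}(X^t(\ell))>0}.
\]
By~\eqref{eq:few}, every $\ell$ satisfies
\begin{equation}\label{eq:L}
\sum_{j=1}^dL_j(\ell)\le\sum_{t=1}^T\big(W_{t+1}(\ell)-W_{t-1}(\ell)\big)\le2M .
\end{equation}

We claim that $K_j(\ell)\le L_j(\ell')$ for $\ell'\coloneqq\ell+e_j$. Let $\{t_1,\dots,t_2\}$ be a maximal interval of times at which $j$ is critical for $\ell$. The values $W_t(\ell)$ and $W_t(\ell')$ agree at $t=t_1-1$ and at $t=t_2+1$. Therefore
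\[
W_{t_2}(\ell)-W_{t_1-1}(\ell)\le W_{t_2+1}(\ell')-W_{t_1-1}(\ell')\le\sum_{t=t_1}^{t_2}\big(W_{t+1}(\ell')-W_{t-1}(\ell')\big).
\]
At every time $t$ in this interval, the schedule $X'\coloneqq X^t(\ell')$ satisfies
\[
S_t(X',\ell')=W_t(\ell')<W_t(\ell)\le S_t(X',\ell).
\]
By~\eqref{eq:shift}, this implies $q_{t,j,\ell_j}(X')>0$, so the inner sum in $L_j(\ell')$ is at least $\sigma_{\ell_j}$ at time $t$. Summing over all maximal intervals proves the claim.

The vector $\ell$ is exactly 8 times as likely as $\ell+e_j$. Since $L_j\ge0$, it follows that
\[
\E[K_j(\ell)]\le\E[L_j(\ell+e_j)]\le8\,\E[L_j(\ell)].
\]
By~\eqref{eq:L}, the second terms contribute at most $16M$.
\end{proof}

\begin{theorem}\label{thm:rand}
The randomized algorithm is $86\sqrt d$-competitive against an oblivious adversary in the general model.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:afford}, the total service cost is at most $W_T(\ell)\le M$. Lemmas~\ref{lem:budget}(ii), \ref{lem:sum} and~\ref{lem:M} give
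\[
\E[C(Y)]\le M+2\Big(\frac{63}4+16\Big)M=\frac{129}2M\le86\sqrt d\cdot\OPT.\qedhere
\]
\end{proof}

\begin{corollary}
Weighted online set cover with $m$ sets has an $86\sqrt m$-competitive randomized algorithm. Only the weights of the sets need to be known in advance.
\end{corollary}

\begin{proof}
Represent set $j$ by a single server whose switching cost is the weight of the set, and let $u_{t,j}=0$. Let $h_t(x)=0$ if an active set contains the $t$-th element, and $h_t(x)=\infty$ otherwise. The optimal costs of the two problems are equal. We buy a set when its server is first powered up.
\end{proof}

Our algorithm minimizes over all schedules and is not efficient. Large resources cannot be avoided here: for online set cover, every algorithm whose memory is polynomial in $m$ has ratio $\Omega(m/\log m)$~\cite{DN}.

\section{Continuous setting}\label{sec:cont}

\subsection{Algorithm}

We treat the service cost as an additional type and write $c_{t,0}(X)\coloneqq h_t(x_t)$. Then a schedule of length $t$ has a cost array $c(X)\in\mathbb R^{[t]\times[d]_0}$. For two such arrays, write $v\preceq v'$ if $\sum_{r=s}^tv_{r,j}\le\sum_{r=s}^tv'_{r,j}$ holds for all $s\in[t]$ and $j\in[d]_0$. The set
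\[
\mathcal D_t\coloneqq\{v\mid c(X)\preceq v\text{ for some schedule $X$ of length $t$}\}
\]
is non-empty. It is convex because all costs are convex in $X$. It is closed because they are lower semicontinuous and the state space is compact.

The algorithm maintains an array $z\ge0$. At time $t$, it appends a row of zeros to $z$ and repeats the following step as long as $2z\notin\mathcal D_t$.
\begin{enumerate}
\item Choose an array $a$ with $\langle a,z\rangle<1/2$ and $\langle a,v\rangle\ge1$ for all $v\in\mathcal D_t$. Let $\epsilon\coloneqq1/\max_{s,j}a_{s,j}$.
\item Multiply every entry $z_{s,j}$ by $1+\epsilon a_{s,j}$. Then add $\epsilon/(d+1)$ to $z_{t,j}$ for every $j\in[d]_0$.
\end{enumerate}
To see that $a$ exists, separate $2z$ strictly from $\mathcal D_t$. The set $\mathcal D_t$ is closed under increasing an entry and under moving mass to a later row. Hence the separating array satisfies
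\begin{equation}\label{eq:mono}
0\le a_{1,j}\le\dots\le a_{t,j}\qquad\text{for all }j.
\end{equation}
In particular $\langle a,2z\rangle\ge0$, so $a$ can be scaled as required.

The budget $b_{t,j}$ is twice the increase of $\sum_sz_{s,j}$ during slot $t$. The algorithm applies Lemma~\ref{lem:budget} to the budgets with $j\in[d]$.

\subsection{Analysis}

\begin{lemma}\label{lem:mass}
The sum of all entries of $z$ never exceeds $3\log_2(2d+5)\cdot\OPT$, and only finitely many steps are made in each slot.
\end{lemma}

\begin{proof}
Let $c^*$ be the cost array of an optimal schedule for the whole input. For the analysis, we maintain a second array $\tilde z\ge0$ with $\tilde z\preceq z$, whose entries start at zero. Consider a step in slot $t$, and let
\[
U\coloneqq\{(s,j)\mid s\le t,\ \tilde z_{s,j}<c^*_{s,j}\},\qquad Z\coloneqq\sum_{(s,j)\in U}a_{s,j}c^*_{s,j}.
\]
The first $t$ rows of $c^*$ form an element of $\mathcal D_t$. Summation by parts and~\eqref{eq:mono} give $\langle a,\tilde z\rangle\le\langle a,z\rangle$. Hence $Z\ge1-\langle a,\tilde z\rangle>1/2$. For $(s,j)\in U$, we replace $\tilde z_{s,j}$ by
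\[
(1+\epsilon a_{s,j})\,\tilde z_{s,j}+\frac{\epsilon a_{s,j}c^*_{s,j}}{(d+1)Z},
\]
and we leave the other entries unchanged. This preserves $\tilde z\preceq z$. Indeed, multiplying both arrays by positive factors that are non-decreasing in $s$ preserves $\preceq$, again by summation by parts. Moreover, the terms added to a column of $\tilde z$ sum to at most $\epsilon/(d+1)$, which is the amount added to the last entry of that column of $z$.

We use the potential
\[
\Psi\coloneqq\sum_{(s,j):\,c^*_{s,j}>0}c^*_{s,j}\log_2\big(1+(d+1)\tilde z_{s,j}/c^*_{s,j}\big).
\]
An entry $\tilde z_{s,j}$ changes only while it is below $c^*_{s,j}$, so it never exceeds $\big(2+\frac2{d+1}\big)c^*_{s,j}$. Thus $0\le\Psi\le\log_2(2d+5)\cdot\OPT$.

For $(s,j)\in U$, the step multiplies the argument of the logarithm by at least $1+\epsilon a_{s,j}\min\{1,1/Z\}$. Since $\log_2(1+x)\ge x$ on $[0,1]$, the potential grows by at least $\epsilon\min\{Z,1\}\ge\epsilon/2$. The sum of the entries of $z$ grows by $\epsilon\langle a,z\rangle+\epsilon\le3\epsilon/2$. This proves the first claim.

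After the first step in slot $t$, all entries of row $t$ of $z$ are positive. By~\eqref{eq:mono}, every further step at least doubles one of them. As they are bounded, the loop terminates.
\end{proof}

\begin{theorem}\label{thm:cont}
The algorithm is $12\log_2(2d+5)$-competitive in the continuous setting.
\end{theorem}

\begin{proof}
At the end of slot $t$, there is a schedule $X$ with $c(X)\preceq2z$. All mass in the rows $s,\dots,t$ of $z$ was created during the slots $s,\dots,t$, so $2\sum_{r=s}^tz_{r,j}\le\sum_{r=s}^tb_{r,j}$. Hence $X$ is affordable at time $t$, and $h_t(y_t)\le h_t(x_t)\le b_{t,0}$. By Lemma~\ref{lem:budget}(ii), the total cost is at most twice the sum of all budgets, that is, at most four times the final sum of the entries of $z$. Lemma~\ref{lem:mass} completes the proof.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Throughout this section, $m_j=\beta_j=1$ for all $j\in[d]$.

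\subsection{Discrete setting, deterministic algorithms}

\begin{theorem}\label{thm:lbdet}
In the general model, every deterministic online algorithm has competitive ratio at least $2d+1$, even if all functions are convex.
\end{theorem}

\begin{proof}
Let $0<\epsilon<1/2$, and let $Y$ be the schedule of the algorithm. The adversary keeps a \emph{position} $\pi_t\in[d]_0$ that is consistent with $y_t$. This means that either $\pi_t=0$ and $y_t=0$, or $\pi_t\ge1$ and server $\pi_t$ is active. It starts with $\pi_0=0$ and changes the position only when the old one is no longer consistent. If $\pi_{t-1}=0$, it presents $h_t(x)=\epsilon(1-\sum_jx_j)^+$. If $\pi_{t-1}=j\ge1$, it presents $u_{t,j}(x)=\epsilon x$. All other functions are zero.

Let $N$ be the number of times the position leaves a non-zero value. Each time, the algorithm powers down a server, so its switching cost is at least $N$. The position changes at most $2N+1$ times, and in every other slot the algorithm pays $\epsilon$. Hence
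\[
C(Y)\ge N+\epsilon(T-2N-1)\ge(1-2\epsilon)(N+\epsilon T)-\epsilon .
\]

Let $e_0\coloneqq0$. We run $2d+1$ offline schedules such that, in slot $t$, one of them is in the state $e_{\pi_{t-1}}$ and two are in each other state $e_j$ with $j\in[d]_0$. Together they pay $2d$ for the initial power-ups and an operating cost of $\epsilon$ per slot. When the position changes from $\pi$ to $\pi'$, one schedule moves from $e_{\pi'}$ to $e_\pi$. This costs 1 if $\pi\ge1$ and nothing otherwise. Thus $(2d+1)\cdot\OPT\le N+\epsilon T+2d$. The theorem follows by letting $T\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Covering requests in the restricted model}

A \emph{request} is a non-empty set $R\subseteq[d]$. It asks for an active server whose type lies in $R$. The next lemma shows that job volumes alone can express such requests.

\begin{lemma}\label{lem:encode}
For all $Q\in\mathbb N$ and $\delta>0$, there are time-independent functions $f_1,\dots,f_d$ in the restricted model with the following property. Any sequence of at most $Q$ requests can be translated, request by request, into a sequence of job volumes, called a \emph{phase}, such that:
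\begin{enumerate}
\item[(i)] If $H\subseteq[d]$ meets every request, then an integral schedule serves the phase at cost at most $|H|+\delta$.
\item[(ii)] Every schedule determines variables $a_1,\dots,a_d\in[0,1]$, which are integral if the schedule is. They depend only on the past and never decrease during the phase. After each request $R$ we have $\sum_{j\in R}a_j>1/2$. The cost of the schedule in the phase is at least the final value of $\sum_ja_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_1,\dots,R_n$ be all non-empty subsets of $[d]$. Put $\Lambda_0\coloneqq0$ and $\Lambda_i\coloneqq(4d)^i$, and let $\gamma_{i+1}\coloneqq\kappa\gamma_i$ with parameters $\kappa>1$ and $\gamma_1>0$. Every server has capacity $\Lambda_n$. The function $f_j$ is piecewise linear with $f_j(0)=\epsilon>0$. On $[\Lambda_{i-1},\Lambda_i]$, its slope is $\gamma_i$ if $j\in R_i$ and $\gamma_{i+1}$ otherwise. It is increasing and convex.

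A phase begins with a pause of $\lceil1/\epsilon\rceil$ slots of volume zero. Afterwards, each request $R_i$ becomes $n_i\coloneqq\lceil4d/(\gamma_{i+1}\Lambda_i)\rceil$ slots of volume $\Lambda_i$.

(i) Keep all servers off during the pause and the servers in $H$ on afterwards. A server in $H\cap R_i$ processes the request $R_i$ at a load-dependent cost of at most $n_i\gamma_i\Lambda_i\le4d/\kappa+\gamma_i\Lambda_i$. We choose $\kappa$ large, then $\gamma_1$ small, and finally $\epsilon$ small. Then the total operating cost is at most $\delta$.

(ii) For all loads $\xi$, we have $f_j(\xi)\ge\gamma_{i+1}(\xi-\Lambda_i)$ if $j\in R_i$, and $f_j(\xi)\ge\gamma_{i+1}(\xi-\Lambda_{i-1})$ otherwise. Hence, in a slot of volume $\Lambda_i$, a state $x$ with $\sum_{j\in R_i}x_j\le1/2$ costs at least
\[
\gamma_{i+1}(\Lambda_i-\Lambda_i/2-d\Lambda_{i-1})\ge\gamma_{i+1}\Lambda_i/4 .
\]
If the schedule uses such states in all $n_i$ slots of a request, it pays at least $d$. From then on we set all $a_j$ to~1. Until this happens, let $a_j$ be the largest value of $x_{t,j}$ in the request slots of the phase so far. If it never happens, let $\mu_j$ be the smallest value of $x_{t,j}$ during the pause. Type $j$ then incurs an idle cost of at least $\mu_j$ and a switching cost of at least $a_j-\mu_j$.
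\end{proof}

We use the lemma as follows. Suppose that a random request sequence of bounded length always admits a set $H$ with $|H|\le k$, but forces $\E[\sum_ja_j]\ge L$ for every deterministic online algorithm. On $n$ independent phases, every online algorithm, randomized or not, then has expected cost at least $nL$, whereas $\OPT\le n(k+\delta)$. As $n$ and $\delta$ are arbitrary, the competitive ratio is at least $L/k$.

\subsection{Continuous setting}

\begin{theorem}\label{thm:lbcont}
In the continuous setting, every online algorithm has competitive ratio at least $\frac12\ln(d+1)$, even in the restricted model with time-independent functions.
\end{theorem}

\begin{proof}
We issue $d$ requests. The first is $[d]$. After each request, we delete a uniformly random element to obtain the next one. The element deleted last meets all requests. The element $j$ deleted from the request of size $i$ satisfies $\E[a_j]\ge1/(2i)$. Thus $\E[\sum_ja_j]\ge\frac12\sum_{i=1}^d1/i\ge\frac12\ln(d+1)$.
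\end{proof}

\subsection{Discrete setting, randomized algorithms}

The request sequence in the next proof is the one of Doron-Arad and Naor~\cite{DN}. We repeat their argument with explicit constants.

\begin{theorem}\label{thm:lbrand}
In the discrete setting, every randomized online algorithm has competitive ratio at least $\sqrt d/16$ against an oblivious adversary, even in the restricted model with time-independent functions.
\end{theorem}

\begin{proof}
Let $k\coloneqq\lceil\sqrt{2d}\rceil\le2\sqrt d$ and $r\coloneqq\lfloor k/2\rfloor+1$. Form each of the sets $H_\nu$, $\nu\in[2^k]$, from $k$ independent uniform draws from $[d]$. A fixed set $A$ with $|A|\le d/4$ contains $H_\nu$ for at least $r$ indices with probability at most $(2^k4^{-k})^r<2^{-k^2/2}\le2^{-d}$. By the union bound, we can fix the sets $H_\nu$ so that this happens for no such $A$.

Let $I_0\coloneqq[2^k]$, and let $I_{i+1}$ be a uniformly random half of $I_i$. In round $i=0,\dots,k$, we issue all requests that meet every $H_\nu$ with $\nu\in I_i$. The set $H_\nu$ with $I_k=\{\nu\}$ has at most $k$ elements and meets all requests.

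Consider a deterministic algorithm, and let $A_i\coloneqq\{j\mid a_j=1\}$ after round $i$. The set $A_i$ contains some $H_\nu$ with $\nu\in I_i$. Otherwise $[d]\setminus A_i$ would have been requested in round $i$, contradicting Lemma~\ref{lem:encode}(ii). Let $\nu_i$ be the smallest such index.

For $i<k$, the event $\nu_i\notin I_{i+1}$ has probability $1/2$, conditioned on the past. So with probability at least $1/2$, at least $k/2$ of these events occur. The discarded indices and $\nu_k$ are pairwise distinct. In this case $A_k$ contains $H_\nu$ for at least $r$ indices, which implies $|A_k|>d/4$. Hence $\E[\sum_ja_j]\ge d/8$, and the competitive ratio is at least $d/(8k)\ge\sqrt d/16$.
\end{proof}

Together with Theorem~\ref{thm:cont}, this answers the online version of the rounding question from~\cite{AQ21b}.

\begin{corollary}
Suppose that a randomized online procedure converts every fractional schedule in the restricted model into an integral one and increases the expected cost by a factor of at most $\rho$. Then $\rho=\Omega(\sqrt d/\log d)$.
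\end{corollary}

\begin{proof}
The fractional optimum is at most the integral one. Applying the procedure to the algorithm of Theorem~\ref{thm:cont} therefore gives a $12\rho\log_2(2d+5)$-competitive algorithm for the discrete setting. Now use Theorem~\ref{thm:lbrand}.
\end{proof}

\subsection{Online algorithms with prediction window}

\begin{theorem}
For every fixed $w\in\mathbb N$, Theorems~\ref{thm:lbdet}, \ref{thm:lbcont} and~\ref{thm:lbrand} also hold for algorithms that know the input up to slot $t+w$ at time $t$.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{thm:lbdet}, insert $w$ slots without operating cost after each slot. The algorithm then chooses its state in an original slot before it sees the next original slot. Deleting the inserted slots from its schedule does not increase its cost, and the optimal cost is unchanged.

In Lemma~\ref{lem:encode}, insert $w$ slots of volume zero after each request, and choose $\epsilon$ small enough for (i) to remain true. The values $a_j$ after a request are then determined before any later request becomes visible.
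\end{proof}

\section{Summary}

We studied right-sizing with $d$ server types in a model that contains the earlier homogeneous and heterogeneous ones. The optimal competitive ratio is $2d+1$ for deterministic algorithms, $\Theta(\sqrt d)$ for randomized algorithms and $\Theta(\log d)$ in the continuous setting. Thus randomization and fractional states, which are equally powerful for $d=1$, differ sharply for large $d$.

We have not determined the constant factors in the last two bounds. In particular, the randomized algorithm of~\cite{AQ18} remains better for $d=1$. In the restricted model, the deterministic ratio lies between $2d$~\cite{AQ21a} and $2d+1$, and we do not know its exact value.

\end{document}
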